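\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz-cd,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\Cat}{\operatorname{Cat}_\infty}
\newcommand{\sSet}{\operatorname{sSet}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}

\begin{document}

\title{Embedding generalizations of quasi-categories into quasi-categories}
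\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the homotopy theory of every Cisinski model structure on simplicial sets is a full subcategory of the $\infty$-category of quasi-categories. This includes the minimal, homotopically-behaved, and quasi-2-Segal model structures, which have more fibrant objects than the Joyal model structure. The result follows from a general embedding theorem for presheaves of spaces, which also applies to $(\infty,n)$-categories for all $n\leq\infty$. We determine which pointed accessible $\infty$-categories embed, and we show that every accessible $\infty$-category embeds up to constant functors. In particular, every $\infty$-group is the automorphism group of a quasi-category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quasi-categories are the fibrant objects of the Joyal model structure, one of many model structures on simplicial sets whose cofibrations are the monomorphisms. Feller \cite{F1} proposed looking for generalizations of quasi-categories among those with fewer weak equivalences. How much more general can the resulting homotopy theories be? We show that, when they are compared by full embeddings, the homotopy theory of quasi-categories already contains all of them.

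\subsection{Model structures on simplicial sets}

A \emph{Cisinski model structure} on $\sSet$ is a cofibrantly generated model structure whose cofibrations are the monomorphisms. Each is a localization of a minimal one \cite{Cis,F2}. Between the minimal and the Joyal model structures lie the minimal homotopically-behaved and special horn model structures of \cite{F1}, and the model structure for quasi-2-Segal sets \cite{F3}. We write $\mc M_\infty$ for the $\infty$-category of a model structure $\mc M$, and $\Cat$ for that of the Joyal model structure.

If the Joyal model structure is a localization of $\mc M$, then $\Cat$ is a full subcategory of $\mc M_\infty$. Our main result gives an embedding in the other direction.

\begin{thm*}
For every Cisinski model structure $\mc M$ on $\sSet$ there is a fully faithful functor $\mc M_\infty\to\Cat$.
\end{thm*}

This is Theorem \ref{thm:cis}. Thus the model structures between the minimal one and Joyal's all have the same full subcategories, up to equivalence. The embedding is far from the identity of $\sSet$, and we do not claim that it comes from a Quillen functor.

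\subsection{Isolated constants}

Let $A$ be a small category with a terminal object $1$, in which every object $a$ has a \emph{point} $1\to a$. We say that a presheaf of spaces $X$ on $A$ has \emph{isolated constants} if each map $X(1)\to X(a)$ is an inclusion of path components. We show that every Cisinski model structure gives rise to simplicial spaces with this property. The main theorem is then a special case of the following result, which is Theorem \ref{thm:main}.

\begin{thm*}
The $\infty$-category of presheaves of spaces on $A$ with isolated constants is equivalent to a full subcategory of $\Cat$.
\end{thm*}

In Section \ref{sec:compare} we draw three further consequences.
\begin{enumerate}
\item The $\infty$-category of $(\infty,n)$-categories is a full subcategory of $\Cat$ for every $n\leq\infty$.
\item A pointed accessible $\infty$-category embeds fully in $\Cat$ if and only if the component of each zero map is contractible. So no Cisinski model structure on $\sSet$ contains spectra or pointed spaces.
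\item Every small or accessible $\infty$-category embeds fully in $\Cat$ up to constant functors. Every $\infty$-group is the group of self-equivalences of a quasi-category.
\end{enumerate}

\subsection{Universal categories}

Results of this kind are classical for ordinary categories. Frucht \cite{Frucht} realized every finite group as the automorphism group of a graph. Building on the rigid relations of Vop\v{e}nka, Pultr, and Hedrl\'in \cite{VPH}, Hedrl\'in and Lambek \cite{HL} embedded every category of algebras fully in semigroups. The book \cite{PT} treats this theory, including embeddings up to constant maps. In homotopy theory, Costoya and Viruel \cite{CV} realized every finite group by homotopy classes of self-equivalences of a space. Prze\'zdziecki \cite{Prz} embedded graphs in the homotopy category of spaces, up to null-homotopic maps.

These results control sets of maps or of homotopy classes, whereas we need to control whole mapping spaces. Dugger's theorem \cite{Dug} does control mapping spaces, but its target is a presheaf category that depends on the given homotopy theory. We know of no earlier version of the theorems above.

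\subsection{Rigid monoids and cylinders}

The quasi-category $\Phi(X)$ attached to $X$ has $X(1)$ as its space of objects, and its morphisms are built in stages. At each stage we attach a monoid of endomorphisms for each non-constant path component of $X(a)$. We then attach, for each point of that component, a natural transformation from a copy of the previous stage to this monoid.

The monoids are rigid, an idea we take from \cite{HL}. They are also weakly contractible, so they contribute no unwanted homotopy. A functor must preserve or collapse them, and the natural transformations then determine it coherently on the previous stage.

\subsection{Organization}

Section \ref{sec:back} collects three lemmas on $\infty$-categories. In Section \ref{sec:iso} we show that Cisinski model structures have isolated constants. We construct $\Phi$ in Section \ref{sec:con}, prove that it is fully faithful on presheaves of sets in Section \ref{sec:rigid}, and treat presheaves of spaces in Section \ref{sec:ff}. Section \ref{sec:compare} contains the applications.

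\section{Background}\label{sec:back}

We use the language of \cite{HTT}. We write $\mc P(A)$ for presheaves of spaces on $A$, and identify objects with representable presheaves. An $\infty$-category $\mc D$ has a core $\mc D^\simeq$, a space of morphisms $\Mor(\mc D)=\Map(\Delta[1],\mc D)$, and a classifying space $|\mc D|$. A \emph{monomorphism} of spaces is an inclusion of path components. Colimits of categories are always taken in $\Cat$.

\subsection{Gluing $\infty$-categories}

The first lemma is standard. It follows from the identification of $\infty$-categories over $\Delta[1]$ with bimodules \cite{AF} and the end formula for natural transformations.

\begin{lem}\label{lem:collage}
Given functors $F_0\colon\mc J\to\mc D_0$ and $F_1\colon\mc J\to\mc D_1$, the pushout
\[
(\mc D_0\sqcup\mc D_1)\sqcup_{\mc J\times\partial\Delta[1]}(\mc J\times\Delta[1])
\]
lies over $\Delta[1]$ with fibers $\mc D_0$ and $\mc D_1$. Its space of maps from $u\in\mc D_0$ to $v\in\mc D_1$ is the coend $\int^{j}\mc D_1(F_1j,v)\times\mc D_0(u,F_0j)$.
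\end{lem}

We call an $\infty$-category \emph{positive} if a composite of two morphisms is invertible only when both are.

\begin{lem}\label{lem:squash}
Let $V$ be a space, and let $\mc D$ be a positive $\infty$-category whose core is a disjoint union $W=\coprod_iV_i$ of ``sheets,'' each equipped with a monomorphism to $V$. Then $\mc D\sqcup_WV$ is positive with core $V$. Composition identifies its space of non-invertible morphisms with the space of non-empty strings of non-invertible morphisms of $\mc D$ that are composable in $V$, and in which consecutive morphisms meet in different sheets.
\end{lem}

\begin{proof}
Segal spaces with object space $W$ are associative algebras in spaces over $W\times W$; see \cite{GH}. By positivity, $\mc D$ is the unitalization of the non-unital algebra of its non-invertible morphisms. Push this algebra forward along $W\to V$. If it is free, the formula holds, because a path that is composable in $V$ splits uniquely at the places where it changes sheets. Both sides of the formula preserve geometric realizations, and every algebra is a geometric realization of free ones, so the formula always holds. The unitalization of the pushforward is the pushout in Segal spaces. It is positive and complete, so it is also the pushout in $\Cat$.
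\end{proof}

\subsection{Resolving a category by a poset}

We use a version of the usual subdivision; compare \cite{Ker}. For an ordinary category $D$, let $L(D)$ be the set of pairs $l=(S,\sigma)$, where $S\subset\mathbb N$ is finite and non-empty and $\sigma\colon S\to D$ is a functor. Order it by restriction. Write $|l|$ for the size of $S$, and define a functor $\lambda\colon L(D)\to D$ by $\lambda(S,\sigma)=\sigma(\max S)$.

\begin{lem}\label{lem:poset}
\begin{enumerate}
\item Every morphism of $D$ has the form $\lambda(l<l')$.
\item Each $l=(S,\sigma)$ is joined to $(\{N\},\lambda l)$, for every $N>\max S$, by a zigzag of arrows that $\lambda$ sends to identities. So any two elements with the same image are joined by such a zigzag.
\item For every $\infty$-category $\mc E$, restriction $\Fun(D,\mc E)\to\Fun(L(D),\mc E)$ is fully faithful. The map $|L(D)|\to|D|$ is an equivalence.
\end{enumerate}
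\end{lem}

\begin{proof}
Part (1) is clear. For (2), extend $\sigma$ to $S\cup\{N\}$ by an identity.

For (3), fix $z\colon u\to u'$ in $D$, and consider the non-empty poset of factorizations $u\to\lambda l\to u'$ of $z$. Given a finite subposet, choose $N$ larger than all the integers occurring in it. Extend each $\sigma$ to $S\cup\{N\}$ using $\lambda l\to u'$, and then restrict to $\{N\}$. This is a null-homotopy of the inclusion of the subposet. So the poset of factorizations is weakly contractible.

It follows that the counit $\lambda_!\lambda^*F\to F$ is an equivalence for $F=D(u,-)$, and hence for every space-valued functor $F$. The first claim follows by the Yoneda embedding of $\mc E$, and the second by taking $F=\ast$.
\end{proof}

\section{Cisinski model structures and isolated constants}\label{sec:iso}

In this section we embed the homotopy theory of a Cisinski model structure $\mc M$ in the simplicial spaces with isolated constants. Define $N\colon\mc M_\infty\to\mc P(\Delta)$ by $(NX)_n=\Map(\Delta[n],X)$. Let $J[n]$ be the nerve of the contractible groupoid on $n+1$ objects. Each projection $J[n]\times S\to S$ has the right lifting property against monomorphisms, so it is a weak equivalence in $\mc M$.

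The first proposition is a form of Cisinski's theorem on simplicial completion; see \cite{Cis,Ara}. We recall the argument.

\begin{prop}\label{prop:dense}
The functor $N$ is fully faithful, and $\Map(S,NX)\simeq\Map_{\mc M_\infty}(S,X)$ for every simplicial set $S$.
\end{prop}

\begin{proof}
Let $F$ be the left adjoint of $N$. Coproducts, pushouts along monomorphisms, and sequential unions of simplicial sets are homotopy colimits both in $\mc M$ and in $\mc P(\Delta)$. By induction over skeleta, the natural map $F(S)\to S$ is therefore an equivalence. This gives the second claim.

Let $X$ be fibrant. Since $J[\bullet]\times\Delta[n]$ is a cosimplicial resolution of $\Delta[n]$, the simplicial space $NX$ is the geometric realization of $[k]\mapsto X^{J[k]}$. For every inclusion $S\subseteq T$, the map $(J[k]\times S)\cup(\{0\}\times T)\to J[k]\times T$ is a trivial cofibration, by 2-out-of-3. So $X^{J[k]}\to X$ is a trivial fibration. Hence $F(X)\to F(NX)$ is an equivalence, and so is the counit $F(NX)\to X$.
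\end{proof}

\begin{prop}\label{prop:iso}
For every $X\in\mc M_\infty$, the simplicial space $NX$ has isolated constants.
\end{prop}

\begin{proof}
The map $(NX)_0\to(NX)_n$ has a retraction. It therefore suffices to show that it is surjective on $\pi_k$ for every $k\geq1$ and every base point $x\in(NX)_0$. Let $G_n$ be the $k$-fold loop space of $(NX)_n$ at the degeneracy of $x$. By Proposition \ref{prop:dense}, the map $G_0\to\Map(J[n],G)$ is an equivalence.

Represent $G$ by a Reedy fibrant simplicial object $[n]\mapsto G_{n,\bullet}$ in simplicial groups. Then the vertices of the strict mapping space $\Map(S,G)$ are the simplicial maps $S\to G_{\bullet,0}$. The target is a simplicial group, hence a Kan complex, and $\Delta[n]\hookrightarrow J[n]$ is anodyne. So $\Map(J[n],G)\to G_n$ is surjective on vertices. Thus $\pi_0G_0\to\pi_0G_n$ is surjective.
\end{proof}

\section{Constructing the embedding}\label{sec:con}

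In this section we define $\Phi$ and compute the morphisms of $\Phi(X)$. Fix a small category $A$ with a terminal object $1$, and a point $p_a\colon1\to a$ of each object. Let $\mc K(A)\subseteq\mc P(A)$ be the full subcategory of presheaves with isolated constants. It contains all presheaves of sets.

For $X\in\mc K(A)$, put $\ol X=\pi_0X$, and write $X_x$ for the component of $X(a)$ named by $x\in\ol X(a)$. We call $x$ \emph{constant} if it comes from $\ol X(1)$.

Fix an infinite cardinal $\kappa$ at least the number of morphisms of $A$. By \cite{VPH}, there is a relation $R\subseteq\kappa\times\kappa$ such that the identity is the only function $\kappa\to\kappa$ preserving $R$.

\subsection{Rigid monoids}

For each $t\in\mathbb N\times\operatorname{ob}A$ we will have a poset $L_t=L(D)$ of size at most $\kappa$. Adjoin to it a least element $\varnothing$, with $|\varnothing|=0$, to obtain $L_t^\triangleleft$. We build a monoid on the following letters:
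\begin{itemize}
\item $m_{l'l}$ for $l<l'$ in $L_t^\triangleleft$, where we abbreviate $e_l=m_{l\varnothing}$;
\item \emph{left letters} $\rho_1,\rho_2,\rho_3$, and $\alpha_i$ for $i\in\kappa$;
\item \emph{right letters} $\beta_*$, and $\beta_i$ for $i\in\kappa$;
\item $c$, and $\delta_{ij}$ for $(i,j)\in R$.
\end{itemize}
We call all of these \emph{marked}, except the $m_{l'l}$ with $l\neq\varnothing$. Choose an injection $\nu_t$ from $\{\rho_1,\rho_2,\rho_3\}\cup\{e_l\}$ to $\kappa$, so that the values $\nu_t(\rho_1)$ are distinct for distinct $t$. Assign to each marked letter $g$ a left letter and a right letter:
\[
\begin{array}{c|ccccc}
g&c&\alpha_i&\beta_*,\ \beta_i&\delta_{ij}&\rho_1,\rho_2,\rho_3,e_l\\\hline
\lt(g)&\rho_1&\rho_1&\rho_2&\alpha_i&\rho_3\\
\rt(g)&\beta_*&\beta_i&g&\beta_j&\beta_{\nu_t(g)}
\end{array}
\]
Note that $g$ is determined by the pair $(\lt g,\rt g)$. Put $W_c=c$, and put $W_g=cgc$ for every other marked letter $g$.

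\begin{defn}
Let $U_t$ be the monoid generated by these letters, with relations
\begin{equation}\label{eq:rel}
m_{l''l'}\,m_{l'l}=m_{l''l},\qquad \lt(g)\rt(g)=\lt(g)\,W_g\,\rt(g).
\end{equation}
Write $BU_t$ for the corresponding category with one object, and $m\colon L_t\to BU_t$ for the functor sending $l<l'$ to $m_{l'l}$. We interpret $m_{ll}$ as the empty word.
\end{defn}

\begin{lem}\label{lem:U}
\begin{enumerate}
\item Each element of $U_t$ is represented by a unique word containing no left side of \eqref{eq:rel}. The category $BU_t$ is positive.
\item The presheaf $l\mapsto U_t$ on $L_t$, given by right multiplication through $m$, is a coproduct of representables. Its generators at $l$ are the words in \textup{(1)} that do not end in a letter $m_{l'l}$.
\item The space $|BU_t|$ is contractible.
\end{enumerate}
\end{lem}

\begin{proof}
Read \eqref{eq:rel} from left to right as rewriting rules. The letter $c$ occurs in no left side, so the second rule removes one left side and creates none. The first rule shortens the word and creates no left side of the second. Hence rewriting terminates. The only overlaps are triples of composable letters $m$, and these resolve. No rule has an empty side. This proves (1).

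For (2), given $l$, each word in (1) is uniquely $w\,m_{l'l}$, where $l\leq l'$ and $w$ does not end in a letter $m_{l''l'}$.

For (3) we use Brown's theorem on complete rewriting systems \cite{Brown}. When the left sides have length two, it collapses the nerve of the monoid to a CW complex with one $k$-cell for each string of $k$ letters in which every adjacent pair is a left side. The 2-cells are attached along the relations. Here the strings of letters $m$ form the nerve of $L_t^\triangleleft$ with all vertices identified. Since $L_t^\triangleleft$ has a least element, this subcomplex is equivalent to a wedge of circles $e_l$. There remain one circle for each other marked letter and one 2-cell for each marked letter $g$, attached along a conjugate of $W_g$. The words $W_g$ form a basis of the free group on the marked letters, so the complex is contractible.
\end{proof}

\subsection{The functor $\Phi$}

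We build functors $\Psi\colon\mc K(A)\to\Cat$ with $\Psi(1)=\ast$ by attaching cells. Let $T(X)$ be a space depending functorially on $X$, with a natural monomorphism $X(1)\to T(X)$ that is an equivalence for $X=1$. Let $K'\to K$ be a functor, and suppose given a natural functor $T(X)\times K'\to\Psi(X)$. By the Yoneda lemma and $\Psi(1)=\ast$, its restriction to $X(1)\times K'$ factors canonically through $X(1)$. So we may form the pushout
\[
\begin{tikzcd}
(T(X)\times K')\sqcup_{X(1)\times K'}(X(1)\times K)\arrow[r]\arrow[d]&\Psi(X)\arrow[d]\\
T(X)\times K\arrow[r]&\Psi'(X)
\end{tikzcd}
\]
naturally in $X$. For a fixed $X$, this attaches $K$ only over the complement of $X(1)$ in $T(X)$. Again $\Psi'(1)=\ast$. We attach sets of cells simultaneously in the same way.

We use two choices of $T$. If $T(X)=X(a)$, the attaching map amounts to a functor $K'\to\Psi(a)$. The other choice is
\[
\widetilde X(a)=\ol X(a)\times_{\ol X(1)}X(1)=\coprod_{x\in\ol X(a)}X_{p_a^*x}.
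\]
There is a natural map $X(a)\to\widetilde X(a)$. It is bijective on components, and it is an isomorphism for presheaves of sets.

\begin{defn}\label{def:Phi}
Start with the functor $X\mapsto X(1)$. For each $a$ and each pair of points $p,q$ of $a$, attach two edges $\varepsilon^1_{pq},\varepsilon^2_{pq}\colon p\to q$, with $T(X)=X(a)$. Call the result $\Phi_0$.

Suppose $\Phi_n$ is defined. By Proposition \ref{prop:nf} below, $\Phi_n(a)$ is an ordinary category of size at most $\kappa$, whose objects are the points of $a$. For $t=(n,a)$ put $L_t=L(\Phi_n(a))$. Obtain $\Phi_{n+1}$ in two steps, each performed for all $a$.
\begin{enumerate}
\item Attach $\ast\to BU_t$ along $\widetilde X(a)\to X(1)$, with $T(X)=\widetilde X(a)$.
\item Attach $L_t\times\partial\Delta[1]\to L_t\times\Delta[1]$, with $T(X)=X(a)$. On $L_t\times\{0\}$ use $\lambda\colon L_t\to\Phi_n(a)$. On $L_t\times\{1\}$ use $m\colon L_t\to BU_t$, mapped to the copy of $BU_t$ indexed by $\id_a$.
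\end{enumerate}
Finally, put $\Phi=\colim_n\Phi_n$.
\end{defn}

For $\xi\in X(a)$, write $\lambda_\xi=\Phi_n(\xi)\circ\lambda$. Step (2) provides morphisms $h_{l,\xi}\colon\lambda_\xi l\to p_a^*\xi$ that are natural in $l$:
\begin{equation}\label{eq:h}
m_{l'l}\circ h_{l,\xi}\simeq h_{l',\xi}\circ\lambda_\xi(l<l').
\end{equation}

\subsection{Normal forms}

The \emph{letters of $X$} are the following, for each $a$ and each non-constant $x\in\ol X(a)$. There are letters $\varepsilon^i_{pq,x}$, of \emph{level} $0$. For each $t=(n,a)$, there is a copy of each letter of $U_t$ and a letter $h_l$ for each $l\in L_t$. These have \emph{level} $n+1$ and \emph{tag} $(t,x)$.

Each letter $s$ comes with a space $X_s$ and a map $X_s\to\Mor(\Phi X)$. This space is $X_x$ for the letters $\varepsilon$ and $h$, and it is $X_{p_a^*x}$ for the letters of $U_t$.

We write words as composites, with the leftmost letter applied last. A pair of letters is \emph{reducible} if they have the same tag and the pair has one of the forms
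\[
(\lt g,\rt g),\qquad(m_{l''l'},m_{l'l}),\qquad(m_{l'l},h_l).
\]
A word is \emph{reduced} if no two adjacent letters form a reducible pair.

\begin{prop}\label{prop:nf}
The $\infty$-category $\Phi(X)$ is positive with core $X(1)$. Composition gives an equivalence
\[
X(1)\ \sqcup\coprod_{s_k\cdots s_1}X_{s_k}\times_{X(1)}\cdots\times_{X(1)}X_{s_1}\xrightarrow{\ \simeq\ }\Mor(\Phi X),
\]
where the coproduct runs over the non-empty reduced words. The same holds for $\Phi_n$, using the letters of level at most $n$.
\end{prop}

\begin{proof}
The $\infty$-category $\Phi_0(X)$ is free on a graph, so the claim holds for $n=0$. Assume it for $n$. Apply Lemma \ref{lem:collage} to
\[
\mc D_0=\Phi_n(X),\qquad\mc D_1=\coprod X_{p_a^*x}\times BU_t,\qquad\mc J=\coprod X_x\times L_t,
\]
where the coproducts run over the tags $(t,x)$ of level $n+1$. The resulting $\infty$-category $\mc D$ is positive. By Lemma \ref{lem:U}(2), its space of morphisms from $\mc D_0$ to $\mc D_1$ is a coproduct of copies of $X_x\times_{X(1)}\Mor(\Phi_nX)$. There is one copy for each tag and each reduced word $wh_l$ with $w\in U_t$, and it is included by composition.

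Now $\Phi_{n+1}(X)$ is the pushout of $\mc D$ along $\mc D^\simeq\to X(1)$. We apply Lemma \ref{lem:squash}, with one sheet for $\mc D_0$ and one for each tag. A reduced word splits uniquely into morphisms of $\mc D$ that meet in different sheets. Indeed, group each $h_l$ with the longest word of $U_t$ of the same tag on its left and the longest word of level at most $n$ on its right. Then group the remaining letters into maximal blocks of these two kinds. Conversely, concatenating such a string creates no reducible pair. This proves the claim for $n+1$, and the claim for $\Phi$ follows by taking the union.
\end{proof}

If $X$ is a presheaf of sets, $\Phi(X)$ is thus an ordinary category with no isomorphisms except identities. Its morphisms are the composable reduced words. In general, the summand of $\Mor(\Phi X)$ indexed by a word is the preimage of that word under $\Phi(X)\to\Phi(\ol X)$.

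\section{Rigidity for presheaves of sets}\label{sec:rigid}

Throughout this section $X$ is a presheaf of sets. We show that every functor $\Phi(a)\to\Phi(X)$ comes from a unique element of $X(a)$.

\subsection{Multiplying reduced words}

We write $w\cdot w'$ for the reduced form of a composite, $ww'$ for concatenation, and $1$ for an empty word. Let $s$ be a letter and $w$ a reduced word. Then $s\cdot w=sw$, unless $w=s'w'$ with $(s,s')$ reducible. In that case $s\cdot w$ is
\[
sW_gw,\qquad m_{l''l}w',\qquad\text{or}\qquad h_{l'}(z\cdot w'),
\]
according to the three forms of a reducible pair. Here $z=\lambda_x(l<l')$ is a word of lower level than $s$. In particular, left multiplication by any of $\varepsilon$, $h_l$, $e_l$, $c$, $\delta_{ij}$, or a right letter is concatenation.

We record four consequences, using induction on the level of $s$ where needed.
\begin{enumerate}
\item[(a)] Give $m_{l'l}$ weight $|l'|-|l|$, give $h_l$ weight $|l|$, and give all other letters weight one. The total weight $\omega$ of reduced words satisfies $\omega(w\cdot w')\geq\omega(w)+\omega(w')$. Only empty words have weight zero.
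\item[(b)] The word $s\cdot w$ begins with $s$, except that for $s=m_{l'l}$ it may begin with some $m_{l'k}$ or with $h_{l'}$. Hence $(us)\cdot w=u(s\cdot w)$ whenever $us$ is reduced.
\item[(c)] Let $\eta_n(w)$ count the letters $h$ of level $n$ in $w$. Then $\eta_n(w\cdot w')\geq\eta_n(w)+\eta_n(w')$, with equality if all letters of $w$ have level at most $n$.
\item[(d)] Fix a tag $(t,x)$ and $l\in L_t$. A reduced word $y$ with target $p_a^*x$ either begins with $h_l$, or is uniquely $m_{lk}y'$, where $k\leq l$ in $L_t^\triangleleft$ and $y'$ begins with neither $h_k$ nor a letter $m_{kk'}$. We say that $y$ has \emph{type $h$} or \emph{type $k$} at $l$. If $l<l'$, then $m_{l'l}\cdot y$ has the same type at $l'$, and for type $k$ it equals $m_{l'k}y'$.
\end{enumerate}

\begin{lem}\label{lem:insert}
Suppose $u\cdot w\cdot v=u\cdot v$ with $w\neq1$. Then there is a marked letter $g$ such that $u$ ends with $\lt(g)$, $v$ begins with $\rt(g)$, and $w=W_g$.
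\end{lem}

\begin{proof}
Put $y=w\cdot v$. By (a), $\omega(y)>\omega(v)$, so $y\neq v$ and $u\neq1$. Let $s$ be the last letter of $u$. By (b), $s\cdot y=s\cdot v$. So $s$ is either a left letter or some $m_{l'l}$ with $l\neq\varnothing$.

Suppose $s=m_{l'l}$, of level $n$. By (d), both $y$ and $v$ begin with $h_l$. By (c), $\eta_n(y)=\eta_n(v)$, so $\eta_n(w)=0$. Since $y$ begins with $h_l$ and $w$ does not, (b) shows that $w=m_{lk}$ and that $v$ begins with $h_k$, where $k<l$. This is a contradiction.

So $s$ is a left letter. Suppose that both products involve an insertion, so that $W_gy=W_{g'}v$ with $\lt(g)=\lt(g')=s$. Since $y\neq v$, we have $g\neq g'$. Comparing second letters gives $\{g,g'\}=\{c,\beta_*\}$. This is impossible, since $\lt(c)\neq\lt(\beta_*)$. Hence exactly one product involves an insertion. By weight, $v$ begins with $\rt(g)$ and $y=W_gv$, for some $g$ with $\lt(g)=s$.

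Since $v$ begins with a right letter, $y$ is either $wv$ or $wW_{g'}v$, where in the second case $w$ ends with $\lt(g')$ and $\rt(g')=\rt(g)$. In the second case $W_g=wW_{g'}$, which forces $g'=c$ and $g=\lt(c)=\rho_1$. But $\rt(\rho_1)\neq\rt(c)$. So $y=wv$ and $w=W_g$.
\end{proof}

\subsection{Functors into $\Phi(X)$}

\begin{prop}\label{prop:Urigid}
Let $t=(n,a)$. Every functor $\varphi\colon BU_t\to\Phi(X)$ is either constant or the inclusion of the letters with tag $(t,x)$, for a unique non-constant $x\in X(a)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:insert} to the images of the relations \eqref{eq:rel}. For each marked $g$, either $\varphi(W_g)=1$, or $\varphi(W_g)=W_{g'}$ for some marked letter $g'$ of $X$. In the second case $\varphi(\lt g)$ ends with $\lt(g')$ and $\varphi(\rt g)$ begins with $\rt(g')$.

Suppose $\varphi(c)=1$. Then every marked letter goes to $1$ or to a word $W_{g'}$. No such word ends with a left letter, so the second case never occurs. Thus all marked letters go to $1$. Since $m_{l'l}e_l=e_{l'}$, so do all other letters.

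Suppose $\varphi(c)\neq1$. By (a) we are always in the second case. Since $W_c=c$, the word $\varphi(c)$ begins and ends with a letter $c$. For $g\neq c$, the word $\varphi(W_g)$ is therefore the concatenation $\varphi(c)\varphi(g)\varphi(c)$. It has length one or three. So $\varphi(c)$ is a single letter $c$, with some tag $(t',x)$, and $\varphi(g)$ is a single marked letter other than $c$, with the same tag. It follows that $\varphi$ commutes with $\lt$ and $\rt$.

Applying this to $c$ shows that $\varphi$ preserves $\rho_1$ and $\beta_*$. Since $\lt\varphi(\alpha_i)=\rho_1$, we have $\varphi(\alpha_i)=\alpha_{f(i)}$ for some function $f\colon\kappa\to\kappa$. Then $\varphi(\beta_i)=\beta_{f(i)}$. The letters $\delta_{ij}$ show that $f$ preserves $R$, so $f$ is the identity. Applying $\rt$ to $\rho_1$ gives $\nu_t(\rho_1)=\nu_{t'}(\rho_1)$, so $t=t'$.

Next, $\varphi$ preserves $\rho_2=\lt(\beta_*)$ and $\rho_3=\lt(\rho_1)$. So it preserves all left and right letters, and hence all marked letters. Finally, $\varphi(m_{l'l})\cdot e_l=e_{l'}$ forces $\varphi(m_{l'l})=m_{l'l}$.
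\end{proof}

\begin{prop}\label{prop:rigid}
Every functor $\varphi\colon\Phi(a)\to\Phi(X)$ equals $\Phi(x)$ for a unique $x\in X(a)$.
\end{prop}

\begin{proof}
If $a$ is terminal there is nothing to prove. Otherwise $\id_a$ is non-constant. The restriction of $\Phi(x)$ to $\Phi_0(a)$ determines $x$. It therefore suffices to show that, for each $n$, the restriction of $\varphi$ to $D=\Phi_n(a)$ is induced by some element of $X(a)$.

Let $t=(n,a)$, and consider the letters of $\Phi(a)$ with tag $(t,\id_a)$. Put $y_l=\varphi(h_l)$. By \eqref{eq:h},
\begin{equation}\label{eq:y}
\varphi(m_{l'l})\cdot y_l=y_{l'}\cdot\varphi\lambda(l<l').
\end{equation}

We first make an observation. Suppose there are words $d_l$ with $d_l=d_{l'}\cdot\varphi\lambda(l<l')$ for all $l<l'$. By Lemma \ref{lem:poset}, $d_l$ depends only on $\lambda l$, and $d_p=d_q\cdot\varphi(z)$ for every $z\colon p\to q$ in $D$. There are morphisms in both directions between any two objects of $D$. By (a), all $d_p$ have the same weight and all $\varphi(z)$ are identities. So $\varphi|D$ is induced by a constant element.

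If $\varphi$ is constant on $BU_t$, the observation applies with $d_l=y_l$. Otherwise, Proposition \ref{prop:Urigid} shows that $\varphi$ sends $BU_t$ to the letters with some tag $(t,x)$. If $\lambda(l<l')$ is an identity, then $y_l$ and $y_{l'}$ have the same type, by \eqref{eq:y} and (d). Suppose $y_l$ has type $k$. By Lemma \ref{lem:poset}(2), $k\leq(\{N\},\lambda l)$ for all large $N$, so $k=\varnothing$. Hence each $y_l$ is $e_ld_l$ or $h_ld_l$ for some word $d_l$. Since $L_t$ is connected, \eqref{eq:y} shows that the same alternative holds for all $l$.

In the first alternative, \eqref{eq:y} reduces to the hypothesis of the observation. In the second, it reduces to $\lambda_x(l<l')\cdot d_l=d_{l'}\cdot\varphi\lambda(l<l')$. Again $d_l$ depends only on $\lambda l$, and
\[
\Phi(x)(z)\cdot d_p=d_q\cdot\varphi(z)\qquad\text{for every }z\colon p\to q\text{ in }D.
\]
Take $z=\varepsilon^i_{pp,\id_a}$. If $d_p\neq1$, then (b) shows that $d_p$ begins with $\varepsilon^i_{pp,x}$ for both $i=1$ and $i=2$, which is absurd. So every $d_p$ is an identity, and $\varphi=\Phi(x)$ on $D$.
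\end{proof}

\section{Full faithfulness}\label{sec:ff}

We now let $X\in\mc K(A)$ be arbitrary. Functors into $\Phi(\ol X)$ form a set, since that category has no isomorphisms except identities. We compute spaces of functors into $\Phi(X)$ one fiber at a time over this set.

\begin{lem}\label{lem:BU}
For $t=(n,a)$, the natural map $\widetilde X(a)\to\Map(BU_t,\Phi X)$ is an equivalence.
\end{lem}

\begin{proof}
By Proposition \ref{prop:Urigid}, the functors $BU_t\to\Phi(\ol X)$ correspond to the elements $x\in\ol X(a)$. By Proposition \ref{prop:nf}, the preimage in $\Phi(X)$ of the image of such a functor is $X_{p_a^*x}\times BU_t$ if $x$ is non-constant, and is $X_{p_a^*x}$ otherwise. In both cases the space of lifts is $\Map(|BU_t|,X_{p_a^*x})$. This is $X_{p_a^*x}$ by Lemma \ref{lem:U}(3).
\end{proof}

\subsection{Representable presheaves}

\begin{prop}\label{prop:rep}
The map $X(a)\to\Map(\Phi a,\Phi X)$ is an equivalence.
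\end{prop}

\begin{proof}
We may assume that $a$ is not terminal. Fix $x\in\ol X(a)$. Put $D_n=\Phi_n(a)$, and let $M_n$ be the space of functors $D_n\to\Phi(X)$ lying over $\Phi_n(x)$. By Proposition \ref{prop:rigid}, it suffices to show that the maps $\sigma_n\colon X_x\to M_n$ induce an equivalence $X_x\to\lim_nM_n$.

The maps $\sigma_n$ have compatible retractions $r_n$. If $x$ is non-constant, evaluate on the edge $\varepsilon^1_{p_ap_a,\id_a}$ and use Proposition \ref{prop:nf}. If $x$ is constant, evaluate on the object $p_a$.

Define $\tau_n\colon\Map(|D_n|,X_x)\to M_n$ by sending $f$ to the composite
\[
D_n\xrightarrow{(f,\id)}X_x\times D_n\longrightarrow\Phi(X).
\]
It restricts to $\sigma_n$ on the constant maps.

\emph{Step 1: the restriction $M_{n+1}\to M_n$ factors through $\tau_n$.} If $x$ is constant, then $\tau_n$ is an equivalence. Assume that $x$ is non-constant, and put $t=(n,a)$. Form the pullback
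\[
\mc E=(X_{p_a^*x}\times L_t)\times_{\Phi(X)}\Fun(\Delta[1],\Phi X),
\]
using $m$ and the copy of $BU_t$ with tag $(t,x)$ on the left, and the target functor on the right. The natural transformation $h$ defines a functor $H\colon X_x\times L_t\to\mc E$ over $L_t$.

We claim that $H$ is fully faithful. Let $l\leq l'$. By \eqref{eq:h}, a morphism $H(\xi,l)\to H(\xi',l')$ consists of a morphism $w\colon\lambda_\xi l\to\lambda_{\xi'}l'$ together with a path
\[
h_{l',\xi}\circ\lambda_\xi(l\leq l')\simeq h_{l',\xi'}\circ w
\]
in the space of morphisms with source $\lambda_\xi l$. Prefixing $h_{l'}$ to a reduced word gives a reduced word. By Proposition \ref{prop:nf}, the map
\[
X_x\times_{X(1)}\Mor(\Phi X)\to\Mor(\Phi X),\qquad(\xi',w)\mapsto h_{l',\xi'}\circ w,
\]
is therefore a monomorphism. So the data above amount to a path from $\xi$ to $\xi'$, which proves the claim. By the same proposition, the essential image of $H$ consists of the objects over each $l$ whose morphism lies over the letter $h_l$.

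Let $\varphi\in M_{n+1}$, and restrict it to the cells with tag $(t,\id_a)$. By Lemma \ref{lem:BU}, its restriction to $BU_t$ is given by a point of $X_{p_a^*x}$. Its restriction to $L_t\times\Delta[1]$ is then a section of $\mc E\to L_t$ with values in the image of $H$. Such sections form the space $\Map(L_t,X_x)$, which is $\Map(|D_n|,X_x)$ by Lemma \ref{lem:poset}(3). We obtain a map $M_{n+1}\to\Map(|D_n|,X_x)$.

By construction, the composite of this map with $\tau_n$ agrees with restriction after passing to $\Map(L_t,\Phi X)$. The map $M_n\to\Map(L_t,\Phi X)$ is a monomorphism, again by Lemma \ref{lem:poset}(3). This completes Step 1.

\emph{Step 2: the restriction $M_{n+2}\to M_n$ is homotopic to $\sigma_nr_{n+2}$.} The natural transformation $h$ connects the composite $L_t\to D_n\to D_{n+1}$ to a functor through $BU_t$. Since $|L_t|\simeq|D_n|$ and $|BU_t|\simeq\ast$, the map $|D_n|\to|D_{n+1}|$ is null-homotopic. By Step 1, the restriction factors as
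\[
M_{n+2}\to\Map(|D_{n+1}|,X_x)\to\Map(|D_n|,X_x)\xrightarrow{\tau_n}M_n,
\]
and the middle map factors through the constant maps. So the restriction has the form $\sigma_n\psi$. Composing with $r_n$ gives $\psi\simeq r_{n+2}$.

The tower $(M_{2n})$ is thus interleaved with the constant tower $X_x$:
\[
M_0\xleftarrow{\sigma_0}X_x\xleftarrow{r_2}M_2\xleftarrow{\sigma_2}X_x\xleftarrow{r_4}\cdots.
\]
It follows that $\lim_nM_n\to M_0\xrightarrow{r_0}X_x$ is an equivalence. The map $X_x\to\lim_nM_n$ is a section of it, so it is an equivalence too.
\end{proof}

\subsection{Arbitrary presheaves}

\begin{thm}\label{thm:main}
Let $A$ be a small category with a terminal object, in which every object has a point. Then $\Phi\colon\mc K(A)\to\Cat$ is fully faithful, and $\Phi(X)^\simeq\simeq X(1)$.
\end{thm}

\begin{proof}
Fix $X$. Call a functor $\Psi\colon\mc K(A)\to\Cat$ \emph{good} if, for every $Y$, the map
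\[
\colim_{b\in A_{/Y}}\Psi(b)\to\Psi(Y)
\]
becomes an equivalence under $\Map(-,\Phi X)$. If $\Phi$ is good, Proposition \ref{prop:rep} gives
\[
\Map(\Phi Y,\Phi X)\simeq\lim_{b\in A_{/Y}}X(b)\simeq\Map(Y,X),
\]
and this equivalence is inverse to the map induced by $\Phi$. So it suffices to show that $\Phi$ is good.

Good functors are closed under colimits, and $Y\mapsto Y(a)\times K$ is good for every $K$. This accounts for all the cells in Definition \ref{def:Phi} except those of step (1). These are attached by pushouts along $Y(1)\to C(Y)$, where $C(Y)$ is obtained from $Y(1)$ by attaching $BU_t$ with $T(Y)=\widetilde Y(a)$.

Define $C'(Y)$ in the same way, with $T(Y)=Y(a)$. Then $C'$ is good, and $C'\to C$ is an equivalence on representables. Fix $f\colon Y(1)\to X(1)$. By Lemma \ref{lem:BU}, an extension of $f$ to $C(Y)$ is a lift through $\widetilde X(a)\to X(1)$ over each non-constant component of $\widetilde Y(a)$. The same holds for $C'(Y)$, with $Y(a)$ in place of $\widetilde Y(a)$.

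The map $\widetilde X(a)\to X(1)$ is pulled back from a map of sets. So in both cases an extension is a choice, for each non-constant $y\in\ol Y(a)$, of an $x\in\ol X(a)$ with $p_a^*x=f(p_a^*y)$. Hence $C'(Y)\to C(Y)$ becomes an equivalence under $\Map(-,\Phi X)$. Thus $C$ is good, and so is $\Phi$.
\end{proof}

\section{Comparing homotopy theories}\label{sec:compare}

In this section we apply Theorem \ref{thm:main}, first to model structures on $\sSet$ and then to other $\infty$-categories.

\subsection{Cisinski model structures}

\begin{thm}\label{thm:cis}
For every Cisinski model structure $\mc M$ on $\sSet$, the functor $\Phi N\colon\mc M_\infty\to\Cat$ is fully faithful. Consequently, an $\infty$-category embeds fully in the homotopy theory of some Cisinski model structure on $\sSet$ if and only if it embeds fully in $\Cat$.
\end{thm}

\begin{proof}
Combine Propositions \ref{prop:dense} and \ref{prop:iso} with Theorem \ref{thm:main} for $A=\Delta$. The Joyal model structure is itself a Cisinski model structure.
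\end{proof}

Under this embedding, every Cisinski model structure is cut out by a localization of the Joyal model structure.

\begin{cor}
For every Cisinski model structure $\mc M$ on $\sSet$, there is a localization $\mc M'$ of the Joyal model structure with the following property. A fibrant object $X$ of the minimal model structure is fibrant in $\mc M$ if and only if the quasi-category $\Phi(NX)$ is fibrant in $\mc M'$.
\end{cor}

\begin{proof}
The model structure $\mc M$ is the localization of the minimal one at a set $\Lambda$ of generating trivial cofibrations. Simplicial sets lie in $\mc K(\Delta)$, so we can localize the Joyal model structure at $\Phi(\Lambda)$. For every simplicial set $S$, the space $\Map(\Phi S,\Phi NX)\simeq\Map(S,NX)$ is the mapping space from $S$ to $X$ in the minimal model structure.
\end{proof}

\subsection{Higher categories}

\begin{ex}
Take $A=\Theta_n$, where $n\leq\infty$, and model $(\infty,n)$-categories by complete Segal $\Theta_n$-spaces \cite{Rezk}. For $n=\infty$ we impose the Segal and completeness conditions in every dimension. Completeness says that the identity $(k+1)$-cells form a union of components of the space of $(k+1)$-cells. So $X(1)\to X(a)$ is a monomorphism when $a$ is a globe. The Segal condition then gives the same for all $a$, since iterated fiber products of monomorphisms are monomorphisms. Hence $(\infty,n)$-categories form a full subcategory of $\Cat$.
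\end{ex}

\begin{ex}
All degeneracy maps of a complete decomposition space in the sense of \cite{GKT} are monomorphisms. So these 2-Segal spaces, with all simplicial maps between them, form a full subcategory of $\Cat$.
\end{ex}

\subsection{Accessible $\infty$-categories}

We first remove the requirement that $A$ be an ordinary category.

\begin{prop}\label{prop:criterion}
Let $\mc C$ be a locally small $\infty$-category with a small dense full subcategory $\mc A$ containing a terminal object $1$ of $\mc C$. Suppose that every $a\in\mc A$ has a point and that $\Map(1,X)\to\Map(a,X)$ is a monomorphism for all $X\in\mc C$. Then $\mc C$ embeds fully in $\Cat$, and the image of $X$ has core $\Map(1,X)$.
\end{prop}

\begin{proof}
Model $\mc A$ by a simplicial category $\mc A_\bullet$ with a strictly terminal object. For example, use injectively fibrant replacements of the representable simplicial presheaves, choosing $\ast$ for the terminal one. Following Dwyer and Kan \cite{DK}, let $A\to\Delta$ be the Cartesian fibration with fibers $\mc A_k$. A morphism $(a,[k])\to(b,[k'])$ is a map $[k]\to[k']$ together with a $k$-simplex of $\mc A_\bullet(a,b)$. So $(1,[0])$ is terminal, and every object has a point.

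The localization of $A$ at the Cartesian morphisms is $\colim_{\Delta^{\mathrm{op}}}\mc A_k\simeq\mc A$ \cite[\S3.3.4]{HTT}. Hence both functors $\mc C\to\mc P(\mc A)\to\mc P(A)$ are fully faithful. The composite lands in $\mc K(A)$, and Theorem \ref{thm:main} applies.
\end{proof}

Recall that every accessible $\infty$-category has a small dense full subcategory, and that any larger full subcategory is again dense.

\begin{cor}\label{cor:pointed}
For a pointed small or accessible $\infty$-category $\mc C$, the following are equivalent.
\begin{enumerate}
\item $\mc C$ embeds fully in the homotopy theory of a Cisinski model structure on $\sSet$.
\item $\mc C$ embeds fully in $\Cat$.
\item In every mapping space of $\mc C$, the component of the zero map is contractible.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{thm:cis} gives the equivalence of (1) and (2), and Proposition \ref{prop:criterion} shows that (3) implies (2). Assume (2). If the zero object is the empty $\infty$-category, then every object of $\mc C$ is empty and (3) holds. Otherwise the zero object has a constant endofunctor, which must be equivalent to the identity, so it is the terminal $\infty$-category. Then every $X\in\mc C$ has contractible core. The functors $Y\to X^\simeq$ thus form a contractible component of $\Map(Y,X)$, and it contains the zero map.
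\end{proof}

\begin{cor}\label{cor:almost}
For every small or accessible $\infty$-category $\mc C$ there is a functor $\Psi\colon\mc C\to\Cat$ such that each $\Psi(X)$ has contractible core and the map
\[
\Map(Y,X)\sqcup\{\textup{constant functor}\}\longrightarrow\Map(\Psi Y,\Psi X)
\]
is an equivalence for all $X$ and $Y$.
\end{cor}

\begin{proof}
Embed $\mc C$ fully in some $\mc P(\mc B_0)$ with $\mc B_0$ small. Let $\mc B$ be $\mc B_0$ with an initial object adjoined. Extending presheaves by $\ast$ at this object is a right Kan extension, so $\mc C$ embeds fully in $\mc P(\mc B)$. The presheaves in the image are connected. Writing $X_+=X\sqcup\ast$, we therefore have $\Map_*(Y_+,X_+)\simeq\Map(Y,X)\sqcup\ast$ for $X,Y\in\mc C$.

Among pointed presheaves on $\mc B$, the zero object and the objects $b_+$ for $b\in\mc B$ form a dense subcategory. Indeed, they generate under weakly contractible colimits, and maps out of them commute with such colimits. So Proposition \ref{prop:criterion} applies to the full subcategory of all objects $X_+$ with $X\in\mc P(\mc B)$. Let $\Psi(X)$ be the image of $X_+$.
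\end{proof}

\begin{cor}
For every $\infty$-group $G$ there is a quasi-category whose $\infty$-group of self-equivalences is equivalent to $G$.
\end{cor}

\begin{proof}
Apply Corollary \ref{cor:almost} to $\mc C=BG$. The resulting quasi-category has more than one endofunctor up to equivalence, so its constant endofunctor is not invertible.
\end{proof}

\end{document}
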